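\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\makeatletter\let\c@equation\c@theorem\makeatother
\numberwithin{equation}{section}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremFano}{The Fano classification}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
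\newcommand{\Ch}{\mathcal{C}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sw}{\mathsf{w}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rat}{Rat}

\title[Proper Families of Rational Curves]
{Proper Families of Rational Curves:\\ Contact Manifolds beyond K\"ahler Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The recent solution of the LeBrun--Salamon conjecture identifies the compact complex contact manifolds with ample contact line bundle: they are the adjoint
varieties. We show that ampleness, projectivity, the K\"ahler condition and compactness can all be replaced by one hypothesis on rational curves. A connected
complex contact manifold carries a proper family of rational curves of positive degree if and only if it is an adjoint variety or the projectivized cotangent
bundle of a complex manifold. In the first case a projective embedding is recovered from chains of two lines.

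As applications, we classify the contact manifolds of Fujiki's class whose contact line bundle is positive on rational curves, and we prove that a compact complex
contact manifold of dimension $2n+1$ with $c_{1}^{2n+1}>0$ is an adjoint variety as soon as its contact line bundle has positive curvature along the contact
distribution alone.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

\subsection{Contact manifolds and their classification}

Let $Z$ be a connected complex manifold of dimension $2n+1\ge3$. A \emph{contact structure} on $Z$ is an exact sequence of holomorphic vector bundles
\[
0\longrightarrow L^{\perp}\longrightarrow TZ\xrightarrow{\ \theta\ }L\longrightarrow0,
\]
with $L$ of rank one, whose \emph{Levi form} $\omega=d\theta|_{L^{\perp}}$ is everywhere nondegenerate. It forces $K_{Z}\cong L^{-(n+1)}$. There are two classical
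sources of examples. One is the projectivized cotangent bundle $\PP(T^{*}Y)$ of any complex manifold $Y$, with $L=\OO(1)$. The other is the \emph{adjoint variety}
of a complex simple Lie algebra $\mathfrak g$, the unique closed orbit in $\PP(\mathfrak g)$.

LeBrun and Salamon \cite{LS94} conjectured that positive quaternionic-K\"ahler manifolds are symmetric. This follows from the corresponding statement for Fano
contact manifolds \cite{Bea98}, which was proved in 2026.

\begin{theoremFano}[{\cite[Theorem~1.1]{OAI26}, \cite[Theorem~1.1]{HLW26}, \cite[Theorem~1.1]{Fu26}}]
A compact contact manifold with $L$ ample is isomorphic, as a contact manifold, to an adjoint variety.
\end{theoremFano}

Ye \cite[Theorem~H]{Ye26} gave a different proof for $\mathrm{Pic}\,Z=\ZZ L$ and $n\ge3$, through the curvature of the space of conics. Together with the work of
Kebekus, Peternell, Sommese and Wi\'sniewski \cite{KPSW00}, Demailly \cite{Dem02} and Jie Liu \cite{Liu26}, the Fano classification shows that a compact
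\emph{K\"ahler} contact manifold is an adjoint variety or a projectivized cotangent bundle. Outside the K\"ahler world this is false, even for compact manifolds
covered by rational curves (Example~\ref{ex:hyperbolic}). In this paper we determine exactly when the conclusion holds.

\subsection{Proper families}

A \emph{family of rational curves} on a complex manifold $X$ is the normalization $\HH$ of an irreducible component of the space of rational curves of $X$. It comes
with a universal $\PP^{1}$-bundle and an evaluation map,
\[
\HH\ \xleftarrow{\ \pi\ }\ U\ \xrightarrow{\ e\ }\ X .
\]
We call $\HH$ \emph{proper} if $e$ is a proper map. For compact $X$ this says that $\HH$ is compact; on a projective manifold it is the usual notion of an unsplit
family. The definition refers to no metric and no polarization. We write $A\cdot\HH$ for the degree of a line bundle $A$ on the members.

\subsection{Main results}

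\begin{theoremA}[Theorem~\ref{thm:main}]
Let $Z$ be a connected complex contact manifold of dimension at least three, not assumed to be compact or K\"ahler. Suppose that $Z$ carries a proper family $\HH$
of rational curves with $L\cdot\HH>0$. Then one of the following holds:
\begin{enumerate}
\item $Z$ is an adjoint variety of Picard number one;
\item $Z=\PP(T^{*}Y)$ for a complex manifold $Y$, and $\HH$ is the family of lines in the fibres.
\end{enumerate}
Conversely, every adjoint variety and every projectivized cotangent bundle carries such a family.
\end{theoremA}

On a Fano manifold the rational curves of least degree form proper families, so Theorem~A contains Theorem~H of \cite{Ye26} and the Fano classification. It also
contains the K\"ahler classification (Corollary~\ref{cor:tamed}). We do not give a new proof of the Fano case. What we prove is that (2) holds or else $Z$ is
compact with $L$ ample, and the Fano classification is quoted only after that.

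Theorem~A applies to manifolds that earlier results do not reach. A compact complex manifold is in \emph{Fujiki's class} if it is bimeromorphic to a compact
K\"ahler manifold; Moishezon manifolds are examples.

\begin{theoremB}[Theorem~\ref{thm:fujiki}]
Let $Z$ be a contact manifold in Fujiki's class.
\begin{enumerate}
\item If some class in $H^{2}(Z,\QQ)$ is positive on every rational curve, then $Z$ is an adjoint variety or a projectivized cotangent bundle.
\item If $L\cdot C>0$ for every rational curve $C$, then $Z$ is an adjoint variety, or $Z=\PP(T^{*}Y)$ where $Y$ contains no rational curve. In particular $Z$ is an
adjoint variety if moreover $b_{2}(Z)=1$.
\end{enumerate}
\end{theoremB}

By Kodaira's embedding theorem, the hypothesis of the Fano classification is that $L$ has a metric with positive curvature in all directions. The direction
transverse to $L^{\perp}$ can be traded for one Chern number.

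\begin{theoremC}[Theorem~\ref{thm:horizontal}]
Let $Z$ be a compact complex contact manifold of dimension $2n+1$ with $c_{1}(Z)^{2n+1}>0$. If $L$ has a Hermitian metric whose curvature form is positive definite
on $L^{\perp}$, then $Z$ is an adjoint variety.
\end{theoremC}

We have not been able to remove the positivity on rational curves from Theorem~B when $b_{2}=1$, or the Chern number from Theorem~C; see \S\ref{sec:future}.

\subsection{The strategy of the proofs}

\emph{The curves through a point.} Even when $Z$ is not algebraic, the members of a proper family through a fixed point $x$ form a projective variety
(Lemma~\ref{lem:psi}), and $L$ is positive on the cone $R_{x}$ that they sweep out. If $L\cdot\HH\ge2$, then $R_{x}=Z$ and we are done. If $L\cdot\HH=1$, every cone
is tangent to $L^{\perp}$ and has dimension exactly $n$.

\emph{Two cases.} Evaluate the Levi form on the tangent vectors of two members through the same point.
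\begin{itemize}[leftmargin=2em]
\item If the result is always zero, the cones are the classes of an equivalence relation, and the contact form identifies $Z$ with the projectivized cotangent
bundle of the quotient.
\item Otherwise the endpoints of chains of two lines fill a hypersurface $D\subset Z\times Z$ that contains no fibre of either projection. Then $Z$ is compact and
$x\mapsto D_{x}$ is a morphism to a projective space.
\end{itemize}

\emph{The main step.} In the second case it remains to see that this morphism is finite. No line bundle on $Z$ is yet known to be ample, so a curve $\Gamma$ of
degree zero is not excluded by any numerical argument. If $D_{x}$ were constant along $\Gamma$, the node of a chain could be moved with either endpoint fixed. Both
motions are tangent to $L^{\perp}$, so the nodes fill a set of dimension at most $n$. This forces $\Gamma$ into a cone, where $L$ is positive
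(Proposition~\ref{prop:finite}).

\subsection{Relation to other approaches}

For projective $Z$ the alternative in Theorem~A is due to \cite{KPSW00} and comes from the contraction of an extremal ray. Liu \cite{Liu26} treats non-projective
K\"ahler manifolds, starting, as we do, from an unsplit family. Beyond the K\"ahler case, Frantzen and Peternell \cite{FP11} studied contact threefolds in Fujiki's
class, and Buczy\'nski and Peternell \cite{BP12} proved that $\PP^{3}$ is the only Moishezon contact threefold with $b_{2}=1$.

Several of our tools come from the theory of Fano contact manifolds. The tangency of the cones to $L^{\perp}$ is from \cite{KPSW00,Keb01}, and the map from a point to
its cone in the space of cycles is used in \cite{Keb01}. The divisor of chains of two lines appears in Wi\'sniewski's notes \cite{Wis00}, and the morphism
$x\mapsto D_{x}$ is the duality map of Buczy\'nski \cite{Buc10}. Proposition~\ref{prop:divisor} plays the role of the secant lemma for Legendrian varieties
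\cite{LM07,Buc10}, but needs no smoothness of the variety of tangent directions. That connectedness by a compact family of curves makes a manifold Moishezon goes back
to Campana \cite{Cam81}. In the works on Fano manifolds the ampleness of $L$ is given and is used to study $D$. Here $D$ is constructed first, and ampleness is deduced
from it.

\subsection{Organization}

Part~\ref{part:local} studies the curves through a point, on any complex manifold (\S\ref{sec:proper}) and then on a contact manifold (\S\ref{sec:lines}).
Part~\ref{part:global} treats the two cases (\S\S\ref{sec:isotropic}--\ref{sec:connecting}) and proves Theorem~A. Part~\ref{part:consequences} proves Theorems~B and~C
and ends with examples and open questions.

\emph{Conventions.} Manifolds are connected and second countable, and complex spaces are reduced. $\PP(V)$ is the space of lines in $V$. A property holds at a
\emph{general} point if it holds on a dense open subset. A \emph{line} in a contact manifold is a rational curve of $L$-degree one. A holomorphic map $g$ from a
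manifold to $Z$ is \emph{integral} if $g^{*}\theta=0$. Then the image of $dg$ is isotropic for $\omega$, so an integral map has rank at most $n$.

\part{Local Theory: The Curves through a Point}
\label{part:local}

\section{Proper families on a complex manifold}
\label{sec:proper}

\subsection{Families of rational curves}

Let $X$ be a complex manifold. The holomorphic maps $\PP^{1}\to X$ form a complex space $\Hom(\PP^{1},X)$ \cite{Dou66}. At a map $f$ each of its components has
dimension at least $\dim X+\deg f^{*}TX$, and if $H^{1}(f^{*}TX)=0$ it is smooth with tangent space $H^{0}(f^{*}TX)$; compare \cite[II.1]{Kol96}. The generically
injective maps form an open subset on which $PGL_{2}$ acts freely and properly. We denote the quotient by $\Rat(X)$.

Let $\HH$ be the normalization of an irreducible component of $\Rat(X)$, with $\pi\colon U\to\HH$ and $e\colon U\to X$ as in the introduction. A given curve of $X$
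is the image of only finitely many members. We have $\dim U\ge\dim X-K_{X}\cdot\HH-2$, so every irreducible component of a fibre $U_{x}=e^{-1}(x)$ has dimension at
least
\begin{equation}
\label{eq:lower}
-K_{X}\cdot\HH-2 .
\end{equation}
Let $\psi$ be the relative cotangent bundle of $\pi$, a line bundle on $U$. Put
\[
S_{x}=U_{x}\times_{\HH}U,\qquad p\colon S_{x}\to U_{x},\qquad e_{x}\colon S_{x}\to X,\qquad R_{x}=e_{x}(S_{x}).
\]
The $\PP^{1}$-bundle $p$ has a tautological section $\sigma$, with conormal bundle $\psi$, which $e_{x}$ maps to $x$. We call $R_{x}$ the \emph{cone} at $x$.

In the rest of this section $\HH$ is proper and $K_{X}\cdot\HH<0$. Then $U_{x}$, $S_{x}$ and $R_{x}$ are compact.

\subsection{The cone at a point}

\begin{lemma}[Projectivity of the fibres]
\label{lem:psi}
For every $x\in X$ the line bundle $\psi$ is ample on $U_{x}$.
\end{lemma}

\begin{proof}
\emph{Step 1: a power of $\psi$ is generated by sections.} Fix a chart centred at $x$, and let $z$ be one of its coordinates. A point of $U_{x}$ is represented by a
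map $f$ with $f(0)=x$, unique up to the substitutions $t\mapsto at/(1-bt)$. Write
\[
z(f(t))=\sum_{i\ge0}i!\,a_{i}\,t^{i+1},\qquad I_{k}=\sum_{i=0}^{2k}(-1)^{i}a_{i}\,a_{2k-i}.
\]
The substitutions with $a=1$ are generated by $t^{2}\partial_{t}$, which acts on the coefficients as the derivation $a_{0}\mapsto0$, $a_{i}\mapsto a_{i-1}$. This
derivation kills $I_{k}$. The substitution $t\mapsto at$ multiplies $I_{k}$ by $a^{2k+2}$. So $I_{k}$ is a holomorphic section of $\psi^{2k+2}$ over $U_{x}$.

Given a point of $U_{x}$, choose $z$ with $z\circ f\not\equiv0$ and let $a_{k}$ be the first nonzero coefficient. Then $I_{k}=(-1)^{k}a_{k}^{2}\ne0$ at that point. By
compactness some power $\psi^{m}$ is generated by its sections.

\emph{Step 2: the resulting map is finite.} Let $B_{0}$ be an irreducible component of one of its fibres, $B\to B_{0}$ a resolution, $S\to B$ the pull-back of
$S_{x}$, and $g\colon S\to X$ the evaluation map. On $B$ the bundle $\psi^{m}$ is trivial. Choose $z$ so that $z\circ g$ does not vanish identically near $\sigma$, and
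let $k$ be its order along $\sigma$. Its leading coefficient is a nonzero section of $\psi^{k}$. The $m$-th power of this section is a holomorphic function on $B$,
so the section has no zeros.

Hence $\sigma$ has a relatively compact neighbourhood $W$ such that $g(\overline W)$ lies in the chart and $z\circ g$ has no zero on
$\overline W\smallsetminus\sigma$. For small $c$ the hypersurface $W\cap\{z\circ g=c\}$ is compact, so $g$ is constant on its connected components. Therefore $g$ has
rank one, and $g(S)$ is an irreducible curve. Only finitely many members of $\HH$ have this image, and each has finitely many points over $x$. So $B_{0}$ is a point.
\end{proof}

A line bundle that is ample on every fibre of a proper holomorphic map is relatively ample \cite[\S1]{Nak87}. So $e$ is a projective morphism. The same holds for
$\pi$, with $\psi^{-1}$ relatively ample.

\begin{lemma}[Positivity on the cone]
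\label{lem:cone}
Let $x\in X$, and let $A$ be a line bundle on $X$ with $A\cdot\HH=a$.
\begin{enumerate}
\item $e_{x}^{*}A\cong(\OO(\sigma)\otimes p^{*}\psi)^{\otimes a}$.
\item The fibres of $e_{x}$ over $X\smallsetminus\{x\}$ are finite.
\item If $a>0$, then $A^{k}\cdot W>0$ for every irreducible analytic subset $W\subset R_{x}$ of dimension $k\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The two sides have the same degree on the fibres of $p$, so they differ by a line bundle from $U_{x}$. Both are trivial on $\sigma$.

(2), (3) By Lemma~\ref{lem:psi}, $S_{x}$ is projective. Let $\zeta=\sigma+p^{*}\psi$. Since $\zeta\cdot\sigma=0$,
\[
\zeta^{k}=\sigma\cdot p^{*}\psi^{k-1}+p^{*}\psi^{k}.
\]
Let $V\not\subset\sigma$ be an irreducible subvariety of $S_{x}$ of dimension $k\ge1$. Both terms on the right are nonnegative on $V$. If $p|_{V}$ is generically finite,
the second is positive. Otherwise $V$ is a union of fibres of $p$, and the first is positive. So $\zeta^{k}\cdot V>0$.

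Taking $A=K_{X}^{-1}$ in (1), we see that $e_{x}$ contracts no curve outside $\sigma$, which proves (2). For (3), choose an irreducible $V\subset S_{x}$ mapping onto
$W$. It is not contained in $\sigma$, it is generically finite over $W$ by (2), and $(e_{x}^{*}A)^{k}\cdot V=a^{k}\zeta^{k}\cdot V>0$.
\end{proof}

\begin{corollary}[Families of large degree]
\label{cor:large}
If $-K_{X}\cdot\HH\ge\dim X+1$, then $X$ is a Fano manifold of Picard number one.
\end{corollary}

\begin{proof}
Take $x\in e(U)$. By \eqref{eq:lower} and Lemma~\ref{lem:cone}(2) the compact analytic set $R_{x}$ has dimension $\dim X$, so $R_{x}=X$. Thus $X$ is the image of a
projective variety, hence Moishezon. The Nakai--Moishezon criterion holds on Moishezon spaces \cite[Theorem~3.11]{Kol90}, so $K_{X}^{-1}$ is ample by
Lemma~\ref{lem:cone}(3). By Lemma~\ref{lem:cone}(1), a line bundle of degree zero on $\HH$ is numerically trivial.
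\end{proof}

\section{Lines and chains of two lines}
\label{sec:lines}

From here to Proposition~\ref{prop:finite}, $Z$ is a contact manifold of dimension $2n+1$ and $\HH$ is a proper family of lines. Thus $-K_{Z}\cdot\HH=n+1$.

\subsection{Variations of a line}

The next lemma is the computation behind \cite[Proposition~4.1]{Keb01}.

\begin{lemma}[The contact form on a family of lines]
\label{lem:variation}
Let $T$ be a manifold and $g\colon T\times\PP^{1}\to Z$ a holomorphic family of maps of $L$-degree one. Let $f=g(b,\cdot)$, let $\xi\in H^{0}(f^{*}TZ)$ be the
derivative of $g$ along a tangent vector of $T$ at $b$, and put $h=\theta(\xi)\in H^{0}(f^{*}L)$.
\begin{enumerate}
\item The map $f$ is integral.
\item If $h(s)=0$, then $h'(s)=\omega(f'(s),\xi(s))$.
\item If $g$ is constant on $T\times\{s\}$, then $g$ is integral.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) $f^{*}\theta$ is a section of $K_{\PP^{1}}\otimes f^{*}L\cong\OO(-1)$. (2) Trivialize $L$ near $f(s)$ and extend the tangent vector to a vector field on $T$. This
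field commutes with $\partial_{t}$, and $g^{*}\theta(\partial_{t})=0$ by (1). So $d\theta(f',\xi)=h'$. (3) Here $\xi(s)=0$, so by (2) the section $h$ of $\OO(1)$ has a
double zero, and $h=0$.
\end{proof}

\begin{proposition}[Every cone has dimension $n$]
\label{prop:equidim}
We have $\dim U=3n$. The map $e$ is surjective, and for every $x\in Z$ the fibre $U_{x}$ has pure dimension $n-1$. The cone $R_{x}$ is connected, has pure dimension
$n$, and its smooth locus is integral.
\end{proposition}

\begin{proof}
Let $B$ be an irreducible component of a nonempty fibre $U_{x}$. On $p^{-1}(B)$ the map $e_{x}$ is generically finite by Lemma~\ref{lem:cone}(2), and over the smooth
locus of $B$ it is integral by Lemma~\ref{lem:variation}(3). So $\dim B+1\le n$. By \eqref{eq:lower} equality holds. Since $\dim U\ge3n$, it follows that
$\dim U=3n$ and that the closed analytic set $e(U)$ has dimension $2n+1$. Hence $e(U)=Z$. The cone is connected because all its lines pass through $x$.
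\end{proof}

Let $R\subset Z\times Z$ be the image of $U\times_{\HH}U$, the set of pairs of points on a common member. It is a closed irreducible analytic set, symmetric and
containing the diagonal. Its first projection is proper with fibres $R_{x}$, so $\dim R=3n+1$.

A member $f$ is \emph{free} if $f^{*}TZ$ is generated by its sections. The general member is free, because $e$ is a submersion at a general point of $U$. For free
$f$ we have $H^{1}(f^{*}TZ(-1))=0$. So $\Hom(\PP^{1},Z)$ is smooth at $f$, all nearby maps belong to $\HH$, and the maps with the same value as $f$ at a given point
$s$ form a manifold with tangent space $H^{0}(f^{*}TZ(-s))$. Write $f^{*}TZ=P_{f}\oplus\OO^{\oplus k}$, where $P_{f}$ is the sum of the summands of positive degree.

\begin{lemma}[The positive part]
\label{lem:positive}
Let $f$ be free and $w=f(0)$. Then $f'(0)\in P_{f}(0)\subset L^{\perp}_{w}$, and $P_{f}(0)$ lies in the span of the tangent vectors at $w$ of the free members through
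$w$.
\end{lemma}

\begin{proof}
The differential $\OO(2)\to f^{*}TZ$ takes values in $P_{f}$. From the splitting,
\[
P_{f}(0)=\{\xi(0):\xi(\infty)=0\}=\{\xi'(0):\xi(0)=0\},
\]
where $\xi$ runs through $H^{0}(f^{*}TZ)$. The first description and Lemma~\ref{lem:variation}(3) give $P_{f}(0)\subset L^{\perp}_{w}$. The second says that $P_{f}(0)$ is
the image of the differential of $\tilde f\mapsto\tilde f'(0)$, on the manifold of maps $\tilde f$ near $f$ with $\tilde f(0)=w$.
\end{proof}

\subsection{Chains}

Put $N=U\times_{Z}U$. It is cut out locally in $U\times U$ by $2n+1$ equations, and its two projections to $U$ are proper with fibres of dimension $n-1$. So $N$ has
pure dimension $4n-1$, and each of its components maps onto $U$ under either projection.

A \emph{chain} is a quadruple $(q_{1},u_{1},u_{2},q_{2})\in U^{4}$ with $(u_{1},u_{2})\in N$ and $\pi(q_{i})=\pi(u_{i})$. The chains form a
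$\PP^{1}\times\PP^{1}$-bundle $\Ch$ over $N$, of pure dimension $4n+1$. The \emph{endpoints} and the \emph{node} are the maps
\[
\sx=e(q_{1}),\qquad\sy=e(q_{2}),\qquad\sw=e(u_{1})=e(u_{2})
\]
from $\Ch$ to $Z$. By Proposition~\ref{prop:equidim}, $\sx$ and $\sy$ are proper, and \emph{all} their fibres have dimension at most $2n$. Taking $q_{2}=u_{2}$ shows that
the image of every component of $\Ch$ under $(\sx,\sy)$ contains $R$.

Call a chain \emph{good} if both its lines are free and $q_{i}\ne u_{i}$. The good chains form a dense open subset of $\Ch$. We represent a good chain by two maps
$f_{1},f_{2}$, with $u_{i}$ at $0$ and $q_{i}$ at $\infty$, and write $v_{i}=f_{i}'(0)$ and $P_{i}=P_{f_{i}}(0)$.

\begin{lemma}[Moving one endpoint]
\label{lem:chain}
At a good chain $\Ch$ is smooth and $\sx,\sy,\sw$ are submersions. The space $H=d\sy(\ker d\sx)$ has dimension $\dim(P_{1}+P_{2})$, and $H\subset L^{\perp}$ if and only if
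$\omega(v_{2},P_{1})=0$.
\end{lemma}

\begin{proof}
By freeness, the pairs of maps near $(f_{1},f_{2})$ with the same value at $0$ form a manifold, which is a $(\CC^{*})^{2}$-bundle over an open subset of $\Ch$. Its
tangent vectors are the pairs $\xi_{i}\in H^{0}(f_{i}^{*}TZ)$ with $\xi_{1}(0)=\xi_{2}(0)$, and $d\sx=\xi_{1}(\infty)$, $d\sy=\xi_{2}(\infty)$, $d\sw=\xi_{1}(0)$. These three
maps are onto. On $\ker d\sx$ the vector $\xi_{1}(0)$ runs through $P_{1}$, so
\[
H=\{\xi_{2}(\infty):\xi_{2}(0)\in P_{1}\}.
\]
The component of $\xi_{2}(\infty)$ in $P_{f_{2}}$ is arbitrary, and its component in the trivial summand is the image of $\xi_{2}(0)$ modulo $P_{2}$. This gives the
dimension. Finally $h=\theta(\xi_{2})$ is a section of $\OO(1)$ vanishing at $0$. It vanishes at $\infty$ if and only if $h'(0)=0$, and
$h'(0)=\omega(v_{2},\xi_{2}(0))$ by Lemma~\ref{lem:variation}(2).
\end{proof}

\begin{definition}[The two types]
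\label{def:types}
The Levi pairing $\omega(v_{1},v_{2})$ of the two tangent vectors at the node is a holomorphic section
\[
\lambda\in H^{0}\big(N,\ \sw^{*}L\otimes u_{1}^{*}\psi\otimes u_{2}^{*}\psi\big).
\]
The family $\HH$ is \emph{isotropic} if $\lambda\equiv0$, and \emph{connecting} otherwise.
\end{definition}

\part{Global Theory: Recovering the Manifold from Its Lines}
\label{part:global}

\section{Isotropic families}
\label{sec:isotropic}

In this section $\HH$ is isotropic.

\begin{lemma}[The cones do not cross]
\label{lem:equivalence}
$R$ is an equivalence relation on $Z$.
\end{lemma}

\begin{proof}
At a good chain, $v_{2}$ is orthogonal to the tangent vector of every member through the node. So $\omega(v_{2},P_{1})=0$ by Lemma~\ref{lem:positive}. By
Lemma~\ref{lem:chain}, on the good locus $\sy$ is integral along the fibres of $\sx$, and so has rank at most $n$ on them. Hence the image of any component of $\Ch$
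under $(\sx,\sy)$ has dimension at most $3n+1$. It is irreducible and contains $R$, so it equals $R$. Thus the endpoints of every chain lie in $R$, which is
transitivity.
\end{proof}

\begin{proposition}[The cotangent bundle]
\label{prop:isotropic}
There is a complex manifold $Y$ such that $Z\cong\PP(T^{*}Y)$ as a contact manifold, and $\HH$ is the family of lines in the fibres.
\end{proposition}

\begin{proof}
\emph{Step 1: the quotient.} The projection $R\to Z$ is proper, with fibres of pure dimension $n$, over a manifold. By Barlet's theorem \cite{Bar75} there is an
analytic family of compact $n$-cycles $[R_{x}]$, $x\in Z$, with support $R_{x}$ and reduced for general $x$. It defines a holomorphic map $\gamma$ from $Z$ to its space
of cycles. For a general $(x,y)\in R$ the cycles $[R_{x}]$ and $[R_{y}]$ are reduced, and they have the same support by Lemma~\ref{lem:equivalence}. So
$\gamma(x)=\gamma(y)$ on all of $R$. Conversely, $\gamma(x)=\gamma(y)$ gives $y\in R_{y}=R_{x}$.

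The fibres of $\gamma$ are therefore the cones, which are compact and connected. Such a map has a Stein factorization \cite{Car60}: it factors through a proper
surjection $\phi\colon Z\to Y$, with the same fibres, onto a normal complex space $Y$ of dimension $n+1$.

\emph{Step 2: a criterion.} Let $Y'\subset Y$ be a smooth open subset such that $\phi$ is a submersion on $\phi^{-1}(Y')$ outside an analytic subset of codimension at
least two. We claim that $\phi^{-1}(Y')\cong\PP(T^{*}Y')$.

The fibres are integral, so where $\phi$ is a submersion we can write $\theta=\vartheta\circ d\phi$ with $\vartheta$ a section of $\phi^{*}T^{*}Y'\otimes L$. By Hartogs'
theorem $\vartheta$ extends to $\phi^{-1}(Y')$, and it has no zeros because $\theta$ has none. It defines a map $g\colon\phi^{-1}(Y')\to\PP(T^{*}Y')$ over $Y'$ that pulls
$\OO(1)$ and the canonical contact form back to $L$ and $\theta$. Both forms are contact forms, so $g$ is a local isomorphism. It is proper, hence a covering. The fibres
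of $\phi$ are connected and $\PP^{n}$ is simply connected, so $g$ is an isomorphism.

\emph{Step 3: every fibre has degree one.} By Sard's theorem and properness, $\phi$ is a submersion over a dense open subset of the smooth locus of $Y$. By Step~2,
$L^{n}\cdot[R_{x}]=1$ for general $x$. This integer depends continuously on the cycle, so it equals $1$ for all $x$. Each irreducible component of $R_{x}$ contributes a
positive integer, by Lemma~\ref{lem:cone}(3). Hence every $[R_{x}]$ is irreducible and has multiplicity one.

\emph{Step 4: the quotient is smooth.} Let $z$ be a smooth point of $R_{x}$, and $S$ a small $(n+1)$-dimensional polydisc through $z$ transverse to $R_{x}$. By Step~3
every nearby cycle meets $S$ in exactly one point. So $\phi$ maps a neighbourhood of $z$ in $S$ bijectively onto a neighbourhood of $\phi(z)$. As $Y$ is normal, this
map is biholomorphic. Thus $Y$ is smooth, and $\phi$ is a submersion at every smooth point of every fibre.

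The critical set of $\phi$ lies over an analytic subset of dimension at most $n$ and meets each fibre in dimension at most $n-1$. So it has codimension at least two,
and Step~2 applies with $Y'=Y$. The members of $\HH$ are lines in the fibres. These lines form an irreducible family of dimension $3n-1=\dim\HH$, so $\HH$ consists
of all of them.
\end{proof}

\section{Connecting families}
\label{sec:connecting}

Now let $\HH$ be connecting. Fix a component of $N$ on which $\lambda\not\equiv0$, let $\Ch'$ be the component of $\Ch$ over it, and put
\[
D=(\sx,\sy)(\Ch')\subset Z\times Z,\qquad D_{x}=\{y\in Z:(x,y)\in D\}.
\]
The set $D$ is closed, analytic and irreducible. Every $D_{x}$ is compact, of dimension at most $2n$.

\subsection{The divisor of chains}

\begin{proposition}[Chains fill a hypersurface]
\label{prop:divisor}
The map $(\sx,\sy)\colon\Ch'\to D$ is generically finite, so $D$ is a hypersurface. At a general chain of $\Ch'$ we have $P_{1}+P_{2}=L^{\perp}_{\sw}$, and $H$ is a
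hyperplane different from $L^{\perp}_{\sy}$.
\end{proposition}

\begin{proof}
At a general chain of $\Ch'$ we have $\omega(v_{1},v_{2})\ne0$ and $v_{1}\in P_{1}$. So $H\not\subset L^{\perp}$ by Lemma~\ref{lem:chain}. If $D$ were equal to $R$, then at
a general chain $H$ would be a tangent space of a cone, which is integral. So $D\supsetneq R$, and there is a chain $c\in\Ch'$ with $\lambda(c)\ne0$ whose endpoints
$(x,y)$ are not in $R$.

Let $B$ be an irreducible component through $c$ of the compact set of chains with endpoints $(x,y)$. The node of a chain in $B$ is never $x$ or $y$, since otherwise
one of its lines would join $x$ to $y$. So on each of the two $\PP^{1}$-bundles over $B$ the sections $q_{i}$ and $u_{i}$ are disjoint, and therefore
$u_{i}^{*}\psi\cong q_{i}^{*}\psi^{-1}$. Moreover $(q_{1},u_{1})$ maps $B$ into $S_{x}\smallsetminus\sigma$, so $\sw^{*}L\cong q_{1}^{*}\psi$ by Lemma~\ref{lem:cone}(1). In the
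same way $\sw^{*}L\cong q_{2}^{*}\psi$. Hence
\[
0\ne\lambda|_{B}\in H^{0}(B,\sw^{*}L^{-1}).
\]
By Lemma~\ref{lem:psi}, $\sw^{*}L$ is the pull-back of an ample bundle under $q_{1}\colon B\to U_{x}$. If $q_{1}$ were not constant, some power $\sw^{*}L^{k}$ would have a
nonzero section with a zero. Its product with $\lambda^{k}$ would be a nonconstant holomorphic function on $B$. So $q_{1}$ is constant, and likewise $q_{2}$.

The two lines are thus fixed along $B$. Their images are distinct, because $(x,y)\notin R$, so they meet in finitely many points. Hence $B$ is a point, and
$(\sx,\sy)$ is generically finite on $\Ch'$. At a general chain it is then an immersion, so $\dim H=2n$. Now Lemmas~\ref{lem:chain} and~\ref{lem:positive} give
$P_{1}+P_{2}=L^{\perp}_{\sw}$.
\end{proof}

\begin{proposition}[Compactness]
\label{prop:compact}
The manifold $Z$ is compact and Moishezon, with $H^{1}(Z,\OO_{Z})=0$. Every line bundle on $Z$ is numerically equivalent to a multiple of $L$. For some $x\in Z$, the
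set $D_{x}$ is a hypersurface that meets a member of $\HH$ without containing it.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:divisor} and Lemma~\ref{lem:positive}, at a general point of $Z$ the tangent vectors of the free members span $L^{\perp}$. Take a general chain
of $\Ch'$, with endpoints $(x,y)$. Then $y$ is such a point, and $D_{x}$ is smooth at $y$ with tangent hyperplane $H\ne L^{\perp}_{y}$. So some free member crosses $D_{x}$
transversally at $y$, and all nearby members meet $D_{x}$.

The members meeting $D_{x}$ form the compact analytic subset $\pi(e^{-1}(D_{x}))$ of the irreducible space $\HH$. It has an interior point, so it is all of $\HH$. Hence
$\HH$, $U$ and $Z$ are compact, and every point of $Z$ is joined to $x$ by a chain of three lines.

Let $T$ be the space of chains of three lines that start at $x$. It is built from a point by alternately pulling back $e$ and $\pi$. These are projective morphisms, so
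$T$ is projective. The last endpoint maps $T$ onto $Z$, so $Z$ is Moishezon. The Albanese map of $Z$ contracts every line, so it is constant, and
$H^{1}(Z,\OO_{Z})=0$ by Hodge symmetry.

Let $M$ be a line bundle with $M\cdot\HH=0$. Then $e^{*}M$ is a pull-back from $\HH$. So on $T$ the pull-backs of $M$ by two consecutive vertices of the chain are
isomorphic. The first vertex is constant, so the pull-back by the last one is trivial. Every curve of $Z$ is the image of a curve of $T$, so $M$ is numerically
trivial. Apply this to $M=A\otimes L^{-a}$, for any line bundle $A$ with $A\cdot\HH=a$.
\end{proof}

\subsection{Ampleness}

Since $H^{1}(Z,\OO_{Z})=0$, the see-saw principle gives $\OO(D)\cong A\boxtimes A'$ for two line bundles on $Z$. Let $s\in H^{0}(A)\otimes H^{0}(A')$ be an equation of
$D$. Because $\dim D_{x}\le2n$, the section $s(x,\cdot)$ is nonzero for \emph{every} $x$. We obtain a morphism
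\[
\delta\colon Z\longrightarrow\PP\big(H^{0}(Z,A')\big),\qquad x\longmapsto[s(x,\cdot)],\qquad\delta^{*}\OO(1)\cong A .
\]
By Proposition~\ref{prop:compact}, $A'\cdot\HH>0$. Reversing the chains gives another component on which $\lambda\not\equiv0$, and exchanges $A$ with $A'$. So
$A\cdot\HH>0$ too, and $A$ is numerically a positive multiple of $L$.

\begin{proposition}[No curve is contracted]
\label{prop:finite}
The morphism $\delta$ is finite. Hence $L$ is ample, and $Z$ is a Fano manifold of Picard number one.
\end{proposition}

\begin{proof}
Suppose that $\delta$ is not finite. As $Z$ is Moishezon, some fibre contains an irreducible curve $\Gamma$. Then $L\cdot\Gamma=0$, so by Lemma~\ref{lem:cone}(3)
\begin{equation}
\label{eq:notincone}
\Gamma\not\subset R_{w}\qquad\text{for every }w\in Z .
\end{equation}
The hypersurface $D_{x}$ is the same for all $x\in\Gamma$. Let $E$ be one of its irreducible components. Then $\Gamma\times E\subset D$, so some irreducible compact analytic
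subset $G\subset\Ch'$ is mapped onto $\Gamma\times E$ by $(\sx,\sy)$. The fibres of $\sx$ have dimension at most $2n$. Therefore $\dim G=2n+1$, and $G\to\Gamma\times E$ is
generically finite.

\emph{Step 1: the nodes fill a set of dimension at most $n$.} Near a general point of $G$, the map $(\sx,\sy)$ is a local isomorphism of manifolds onto
$\Gamma\times E$. There
\[
TG=\ker d\sx\oplus\ker d\sy .
\]
Along a fibre of $\sx$, the first lines of the chains pass through a fixed point, and $\sw$ is a point moving on these lines. By Lemma~\ref{lem:variation}(3),
$\sw^{*}\theta$ vanishes on $\ker d\sx$. The second lines show in the same way that it vanishes on $\ker d\sy$. So $\sw$ is integral near a general point of $G$, and the
irreducible set $W=\sw(G)$ has dimension at most $n$.

\emph{Step 2: every node is joined to every point of $\Gamma$.} Consider
\[
(\sx,\sw)\colon G\longrightarrow(\Gamma\times W)\cap R .
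\]
We cannot have $\sx=\sw$ on all of $G$, for then the $2n$-dimensional set $E$ would lie in a cone. Over a pair $(x,w)$ with $x\ne w$, there are finitely many choices of
$(q_{1},u_{1})$ by Lemma~\ref{lem:cone}(2), and $(u_{2},q_{2})$ lies in $S_{w}$, which has dimension $n$. So the image of $(\sx,\sw)$ has dimension at least $n+1$.

By Step~1, $\Gamma\times W$ is irreducible of dimension at most $n+1$. Hence it equals this image, and $\Gamma\times W\subset R$. So $\Gamma\subset R_{w}$ for $w\in W$,
contrary to \eqref{eq:notincone}.

Thus $\delta$ is finite, $A$ is ample, and $Z$ is projective. The remaining assertions follow from Proposition~\ref{prop:compact} and $K_{Z}\cong L^{-(n+1)}$.
\end{proof}

\subsection{The classification}

\begin{theorem}[Theorem~A]
\label{thm:main}
Let $Z$ be a contact manifold of dimension $2n+1\ge3$ with a proper family $\HH$ of rational curves such that $L\cdot\HH>0$. Then $Z$ is an adjoint variety of Picard
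number one, or $Z=\PP(T^{*}Y)$ and $\HH$ is the family of lines in the fibres. Every adjoint variety and every $\PP(T^{*}Y)$ has a proper family of positive degree.
\end{theorem}

\begin{proof}
If $L\cdot\HH\ge2$, then $-K_{Z}\cdot\HH\ge2n+2$, and $Z$ is Fano of Picard number one by Corollary~\ref{cor:large}. If $L\cdot\HH=1$ and $\HH$ is connecting, the same
holds by Proposition~\ref{prop:finite}. In both cases $Z$ is an adjoint variety by the Fano classification. If $L\cdot\HH=1$ and $\HH$ is isotropic, apply
Proposition~\ref{prop:isotropic}.

For the converse, on an adjoint variety take a family of least $L$-degree. On $\PP(T^{*}Y)$ the lines in the fibres are free and depend on $3n-1$ parameters, so they
form a component of $\Rat(Z)$. Its evaluation map is a $\PP^{n-1}$-bundle.
\end{proof}

\part{Consequences}
\label{part:consequences}

\section{Compact contact manifolds that need not be K\"ahler}
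\label{sec:compact}

\subsection{Finding a proper family}

We use Gromov's compactness theorem in the following form \cite{Gro85,IS00}. On a compact Hermitian manifold, a sequence of nonconstant holomorphic maps from $\PP^{1}$ of
bounded area has a subsequence that converges, after reparametrization, to a stable map of genus zero; the homology class is eventually that of the limit.

\begin{proposition}[Minimal curves]
\label{prop:minimal}
Let $X$ be a compact complex manifold, and $\alpha\in H^{2}(X,\RR)$ a class that is positive on every rational curve. Let $C$ minimize $\alpha\cdot C$ among the rational
curves with $K_{X}\cdot C<0$, and let $\HH$ be a family containing $C$. If the members of $\HH$ have bounded area, then $\HH$ is proper. The area is always bounded if $X$
is in Fujiki's class.
\end{proposition}

\begin{proof}
Take a stable map that is a limit of members of $\HH$. Its nonconstant components are $m_{i}$-fold covers of rational curves $C_{i}$, and $[C]=\sum m_{i}[C_{i}]$. Some
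$C_{i}$ has $K_{X}\cdot C_{i}<0$, and all have $\alpha\cdot C_{i}>0$. By minimality there is just one nonconstant component, and its multiplicity is one. The leaves of the
dual tree of an unmarked stable map are nonconstant, so the domain is irreducible. Thus the limit is a point of $\Rat(X)$. Irreducible components are closed, so $\HH$
is compact.

If $X$ is in Fujiki's class, the irreducible components of its space of cycles are compact \cite{Fuj78,Fuj82}. The members of $\HH$ lie in one of them, and the area is
a continuous function of the cycle.
\end{proof}

\begin{lemma}[Existence of rational curves]
\label{lem:uniruled}
A contact manifold $Z$ in Fujiki's class contains a rational curve with $L\cdot C>0$.
\end{lemma}

\begin{proof}
Let $\mu\colon Z'\to Z$ be a modification with $Z'$ K\"ahler. By Demailly's theorem \cite{Dem02}, a holomorphic $1$-form on a compact K\"ahler manifold with values in the
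dual of a pseudo-effective line bundle satisfies $\theta\wedge d\theta=0$. So $\mu^{*}L^{-1}$ is not pseudo-effective, and neither is $K_{Z}$. Then $K_{Z'}$ is not
pseudo-effective either, since a positively curved singular metric on it would descend to $K_{Z}$ outside codimension two and extend.

A compact K\"ahler manifold whose canonical bundle is not pseudo-effective is uniruled, by Ou \cite[Theorem~1.1]{Ou25}, or by \cite{BDPP13} in the projective case. So
$Z$ has a dominating family of rational curves. For its general member $f$, the bundle $f^{*}TZ$ is generated by its sections and contains $\OO(2)$ as a subsheaf.
Hence $K_{Z}\cdot f<0$.
\end{proof}

\begin{corollary}[Tamed contact manifolds]
\label{cor:tamed}
Let $Z$ be a compact contact manifold with a closed real $2$-form whose $(1,1)$-part is positive. If $Z$ contains a rational curve with $L\cdot C>0$, then $Z$ is an
adjoint variety or a projectivized cotangent bundle. In particular this conclusion holds for every compact K\"ahler contact manifold.
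\end{corollary}

\begin{proof}
Let $\alpha$ be the class of the form. Then $\alpha\cdot C$ is the area of $C$ for the Hermitian metric given by the $(1,1)$-part. By Gromov's theorem only finitely many
values below a given bound occur. So a minimal curve exists, and Proposition~\ref{prop:minimal} and Theorem~\ref{thm:main} apply. For the last assertion use
Lemma~\ref{lem:uniruled}.
\end{proof}

\subsection{Fujiki's class}

\begin{theorem}[Theorem~B]
\label{thm:fujiki}
Let $Z$ be a contact manifold in Fujiki's class.
\begin{enumerate}
\item If some $\alpha\in H^{2}(Z,\QQ)$ is positive on every rational curve, then $Z$ is an adjoint variety or a projectivized cotangent bundle.
\item If $L$ is positive on every rational curve, then $Z$ is an adjoint variety, or $Z=\PP(T^{*}Y)$ and $Y$ contains no rational curve. The second case does not occur
if $b_{2}(Z)=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
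(1) We may take $\alpha$ integral. By Lemma~\ref{lem:uniruled} there is a rational curve of least $\alpha$-degree among those with $K_{Z}\cdot C<0$. By
Proposition~\ref{prop:minimal} it lies in a proper family, and Theorem~\ref{thm:main} applies.

(2) By (1) we may assume $Z=\PP(T^{*}Y)$. As an image of $Z$, the manifold $Y$ is in Fujiki's class. In particular $b_{2}(Z)=b_{2}(Y)+1\ge2$.

Suppose that $Y$ contains a rational curve. For any nonconstant $f\colon\PP^{1}\to Y$, a summand $\OO(a)$ of $f^{*}TY$ defines a lift of $f$ to $Z$ of $L$-degree $a$. So
$a>0$, and $f^{*}TY$ is ample. It contains $\OO(2)$, so $-K_{Y}\cdot f\ge\dim Y+1$. By Proposition~\ref{prop:minimal} with $\alpha=c_{1}(Y)$, there is a proper family on
$Y$, and $Y$ is Fano by Corollary~\ref{cor:large}. By Mori's theorem \cite{Mor79}, in the form \cite[Theorem~V.3.2]{Kol96}, a Fano manifold whose tangent bundle is ample
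on every rational curve is a projective space. So $Z=\PP(T^{*}\PP^{n+1})$, the adjoint variety of $\mathfrak{sl}_{n+2}$.
\end{proof}

\subsection{Positivity along the contact distribution}

\begin{theorem}[Theorem~C]
\label{thm:horizontal}
Let $Z$ be a compact contact manifold of dimension $2n+1$ with $c_{1}(Z)^{2n+1}>0$. Suppose that $L$ has a Hermitian metric whose first Chern form $\Theta$ is positive
definite on $L^{\perp}$. Then $Z$ is an adjoint variety.
\end{theorem}

\begin{proof}
\emph{Step 1: $L$ is big.} Let $Z(\le1)$ be the set where $\Theta$ is nondegenerate with at most one negative eigenvalue. As $\Theta$ is positive on a hyperplane in each
tangent space, $Z(\le1)$ contains every point where $\Theta^{2n+1}\ne0$. Hence
\[
\int_{Z(\le1)}\Theta^{2n+1}=c_{1}(L)^{2n+1}>0 .
\]
By Demailly's holomorphic Morse inequalities \cite{Dem85}, the positivity of this integral implies that $h^{0}(Z,L^{k})\ge c\,k^{2n+1}$ for some $c>0$ and all large
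$k$, and that $Z$ is Moishezon.

\emph{Step 2: $L$ is positive on rational curves.} A rational curve with $L\cdot C\le1$ is integral, since $K_{\PP^{1}}\otimes L|_{C}$ has negative degree. Then
$L\cdot C=\int_{C}\Theta>0$. By Theorem~\ref{thm:fujiki}(2), it remains to show that if $Z$ is a bundle $\phi\colon\PP(T^{*}Y)\to Y$, then $Y$ contains a rational curve.

\emph{Step 3: $Y$ is uniruled.} The manifold $Y$ is Moishezon, so it has a nonzero effective divisor $A$. Since $h^{0}(\phi^{*}A,L^{k})=O(k^{2n})$, Step~1 gives a nonzero
section of $S^{k}TY\otimes\OO(-A)$ for some $k>0$. Let $\mu\colon Y'\to Y$ be a modification with $Y'$ a projective manifold. The section gives a nonzero map
\[
(\Omega^{1}_{Y'})^{\otimes k}\longrightarrow\OO(E-\mu^{*}A)
\]
for some effective $\mu$-exceptional divisor $E$.

Suppose that $K_{Y'}$ is pseudo-effective. By the theorem of Campana and P\u aun \cite{CP19}, every torsion-free quotient of $(\Omega^{1}_{Y'})^{\otimes k}$ then has
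pseudo-effective determinant. So $E-\mu^{*}A$ is pseudo-effective, and $\OO_{Y}(-A)$ has a positively curved singular metric. The logarithm of the norm of the equation of
$A$ in the dual metric is a plurisubharmonic function on the compact manifold $Y$. It is not identically $-\infty$ but equals $-\infty$ on $A$, which is impossible. So
$K_{Y'}$ is not pseudo-effective. By \cite{BDPP13}, $Y'$ is uniruled, and hence so is $Y$.
\end{proof}

\begin{corollary}[Orthogonal bisectional curvature]
\label{cor:frankel}
Let $Y$ be a compact Hermitian manifold of dimension $m\ge2$ whose Chern curvature satisfies $R(u,\bar u,v,\bar v)>0$ for all nonzero orthogonal vectors $u,v$. If the
Segre number $c_{1}(\OO_{\PP(T^{*}Y)}(1))^{2m-1}$ is positive, then $Y\cong\PP^{m}$.
\end{corollary}

\begin{proof}
At the point of $\PP(T^{*}Y)$ dual to a unit vector $v$, the curvature of $\OO(1)$ is the orthogonal sum of the Fubini--Study form on the fibre and the form
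$u\mapsto R(u,\bar u,v,\bar v)$ on the horizontal space. The contact hyperplane consists of the fibre directions and the horizontal $u$ orthogonal to $v$. So
Theorem~\ref{thm:horizontal} applies, $TY$ is ample, and $Y\cong\PP^{m}$ by \cite{Mor79}.
\end{proof}

For K\"ahler metrics the conclusion holds with no condition on the Segre number, by the work of Chen \cite{Che07} and of Gu and Zhang \cite{GZ10}.

\section{Directions of future research}
\label{sec:future}

\subsection{The hypotheses of Theorem~A}

Neither properness nor the positivity of the degree can be dropped.

\begin{example}[A compact manifold without a proper family]
\label{ex:hyperbolic}
Let $Z$ be the twistor space \cite{Sal82} of a compact quotient of quaternionic hyperbolic space. It is a compact contact manifold covered by rational curves of
$L$-degree two. It is not an adjoint variety, because its fundamental group is infinite. The curvature of $L$ is negative on $L^{\perp}$, so $Z$ contains no line and is
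not a projectivized cotangent bundle.
\end{example}

\begin{example}[A proper family of degree zero]
Let $Z=T^{*}\PP^{1}\times\CC$, with $\theta$ the sum of $dz$ and the Liouville form. The curves $\PP^{1}\times\{z\}$ form a proper family. Here $L$ is trivial, so $Z$ is of
neither type.
\end{example}

\subsection{What remains open}

In Fujiki's class the area of a family is bounded, so properness can fail only through the breaking of curves. Theorem~B prevents this by a positivity assumption. It is
natural to ask whether the assumption is needed.

\begin{question}
Is every Moishezon contact manifold with $b_{2}=1$ an adjoint variety?
\end{question}

The answer is yes in dimension three \cite{BP12}. In any dimension, Theorem~B shows that a counterexample contains a rational curve with $L\cdot C\le0$. We do not know how
to exclude such curves. A line may then degenerate into several components, and the bound $\dim R_{x}=n$, on which \S\ref{sec:connecting} rests, is no longer available at
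every point.

\begin{question}
Does Theorem~C hold without the assumption $c_{1}(Z)^{2n+1}>0$?
\end{question}

The strict positivity on $L^{\perp}$ cannot be relaxed to semipositivity. For $Z=\PP(T^{*}(\PP^{1}\times\PP^{1}))$ the bundle $L$ is generated by its sections and
$L^{3}=4$, but $Z$ is not homogeneous, as is observed in \cite{HLW26}.

\end{document}
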